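\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An Explicit Uniformly Elliptic Hessian Equation\\ from the Cartan Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Nadirashvili, Tkachev and
Vl\u adu\c t [NTV1] that the Cartan cubic produces a non-classical solution of a
uniformly elliptic Hessian equation in five dimensions. We write the equation
down and check it.

The equations in question have the form
\begin{equation}\label{eq}
F(D^2u)=0,
\end{equation}
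where $F$ is a Lipschitz function on the space $S^2(\R^n)$ of real symmetric
matrices. We write $\lambda_1(S)\ge\dots\ge\lambda_n(S)$ for the eigenvalues of
$S\in S^2(\R^n)$ and $\|S\|$ for its operator norm. One calls \eqref{eq} a
\emph{Hessian equation} if $F(S)$ is a function of these eigenvalues, and
\emph{uniformly elliptic} if, for some $C\ge1$,
\begin{equation}\label{ell}
C^{-1}\|N\|\le F(S+N)-F(S)\le C\|N\|\qquad\text{for all $S$ and all $N\ge0$.}
\end{equation}
A continuous function $u$ is a \emph{viscosity solution} if, for every
$\varphi\in C^2$, we have $F(D^2\varphi)\ge0$ at the local maxima of $u-\varphi$
and $F(D^2\varphi)\le0$ at its local minima.

Under \eqref{ell}, viscosity solutions are locally $C^{1,\alpha}$, see [CC].
The first solutions that are not $C^2$ were found by Nadirashvili and
Vl\u adu\c t [NV1] in dimension twelve. The dimension was lowered to five in
[NTV1] by means of Cartan's isoparametric cubic [Ca]
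\[
P(x)=x_1^3+\frac{3x_1}2\left(z_1^2+z_2^2-2z_3^2-2x_2^2\right)
+\frac{3\sqrt3}2\left(x_2z_1^2-x_2z_2^2+2z_1z_2z_3\right),
\]
where $x=(x_1,x_2,z_1,z_2,z_3)\in\R^5$. Five-dimensional solutions with
unbounded Hessian followed in [NV2]. Kim [K] has recently given non-classical
solutions in dimension four, for equations that are not required to be Hessian.

The proof in [NTV1] is indirect. All five eigenvalues of $D^2w$, where
$w=P/|x|$, are computed and put in order. From them one deduces that the
differences $D^2w(x)-O^tD^2w(y)O$, $O\in O(5)$, are uniformly hyperbolic, that
is, their extreme eigenvalues have opposite signs and comparable sizes. An
extension theorem then supplies $F$. The monograph [NTV2, Chapter 5] treats all
four Cartan cubics, again by computing the spectrum. Chu [Ch1], [Ch2] avoids
that computation and covers many more cubics. He estimates differences of
Hessians on suitable test vectors and defines $F(S)$ as the minimum of
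$\tr(S-A)+\kappa\lambda_1(S-A)$ over all Hessians $A$ of $w$, for a suitable
constant $\kappa$. His theorems do not assert that the equation is Hessian.

Our proof needs neither a comparison of Hessians at two points nor an extension
step. Define $h:\R\to\R$ by
\begin{equation}\label{h}
h\Bigl(\frac{3p+p^3}2\Bigr)=\frac{3p-p^3}2\quad\text{for }|p|\le1,
\qquad h(s)=\pm1\quad\text{for }\pm s\ge2 .
\end{equation}
This makes sense because $(3p+p^3)/2$ increases from $-2$ to $2$ on $[-1,1]$.

\begin{theorem}\label{main}
The function $w(x)=P(x)/|x|$, $w(0)=0$, is a viscosity solution in $\R^5$, and
hence in the unit ball, of the uniformly elliptic Hessian equation
\begin{equation}\label{explicit}
\Delta w+8\,h\bigl(\lambda_3(D^2w)\bigr)=0 .
\end{equation}
\end{theorem}

The function $w$ is $C^{1,1}$ by homogeneity. It is not $C^2$, since
$w(t,0,0,0,0)=t|t|$.

The hyperbolicity estimate on which the results of [NTV1] rest (Proposition 4.1
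there, with the constant $20$) now becomes a consequence of the theorem.

\begin{corollary}\label{hyp}
Let $x,y\in\R^5\setminus\{0\}$ and $O\in O(5)$. If the matrix
$M=D^2w(x)-O^tD^2w(y)O$ is not zero, then
\[
\frac1{12}\le-\frac{\lambda_1(M)}{\lambda_5(M)}\le12 .
\]
\end{corollary}

\begin{remark}
The formulas for $\Delta w$ and $\lambda_3(D^2w)$ in Proposition \ref{spec}
below are due to [NTV1, Section 4], where they enter the hyperbolicity estimate.
The description of $P$ by $3\times3$ matrices is classical, see [T], and is also
the starting point of [Ch1]. Chu's operator, like ours, is the trace plus a
monotone term. What we add is the observation that these two formulas already
form a uniformly elliptic equation, and a way to identify $\lambda_3$ without
finding the rest of the ordered spectrum. Explicit polynomial relations among
the eigenvalues of $D^2w$ are known, see [NV2], [NTV2]. They do not give the
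theorem by themselves, because a nonlinear polynomial cannot satisfy \eqref{ell}.
\end{remark}

Section 2 checks that \eqref{explicit} is uniformly elliptic, Section 3 describes
the symmetries of $P$, and Section 4 shows that $w$ solves the equation.

\section{Preliminary results}

We use Weyl's inequalities [W], an immediate consequence of the min-max
principle: for $A,B\in S^2(\R^5)$,
\begin{equation}\label{weyl}
\lambda_5(A-B)\le\lambda_3(A)-\lambda_3(B)\le\lambda_1(A-B).
\end{equation}
From now on $F$ is the operator in \eqref{explicit},
\[
F(S)=\tr S+8\,h(\lambda_3(S)),\qquad S\in S^2(\R^5).
\]
It depends only on the eigenvalues of $S$, and $F(0)=0$.

\begin{lemma}\label{elliptic}
The function $F$ is Lipschitz and satisfies \eqref{ell} with $C=13$.
\end{lemma}

\begin{proof}
By \eqref{h}, the derivative of $h$ equals $(1-p^2)/(1+p^2)$ on $[-2,2]$ and
vanishes elsewhere. Thus $h\in C^1$ and $0\le h'\le1$. By \eqref{weyl},
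$\lambda_3$ is Lipschitz, and $0\le\lambda_3(S+N)-\lambda_3(S)\le\|N\|$ for
$N\ge0$. Hence $F$ is Lipschitz and
\[
\|N\|\le\tr N\le F(S+N)-F(S)\le\tr N+8\|N\|\le13\|N\|.\qedhere
\]
\end{proof}

\section{The Cartan cubic}

In terms of the linear forms $p_1=x_1+\sqrt3\,x_2$, $p_2=x_1-\sqrt3\,x_2$,
$p_3=-2x_1$, the cubic reads
\begin{equation}\label{P}
P=x_1^3-3x_1x_2^2+\frac32\sum_{i=1}^3p_iz_i^2+3\sqrt3\,z_1z_2z_3 .
\end{equation}
We identify $\R^5$ with the space of traceless symmetric $3\times3$ matrices by
the linear isomorphism
\[
x\longmapsto X=\begin{pmatrix}
p_1&-\sqrt3\,z_3&-\sqrt3\,z_2\\
-\sqrt3\,z_3&p_2&-\sqrt3\,z_1\\
-\sqrt3\,z_2&-\sqrt3\,z_1&p_3
\end{pmatrix}.
\]
Since $\sum p_i^2=6(x_1^2+x_2^2)$ and $p_1p_2p_3=-2(x_1^3-3x_1x_2^2)$, we have
\begin{equation}\label{inv}
\tr X=0,\qquad \tr X^2=6|x|^2,\qquad \det X=-2P(x).
\end{equation}

\begin{lemma}\label{orbit}
Every point of $\R^5$ can be moved into the plane $z=0$ by an orthogonal
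transformation that preserves $P$.
\end{lemma}

\begin{proof}
By \eqref{inv}, the linear maps $X\mapsto Q^tXQ$, $Q\in O(3)$, preserve $|x|$
and $P$. Choose $Q$ so that $Q^tXQ$ is diagonal.
\end{proof}

\section{Proofs}

\begin{proposition}\label{spec}
For every $x\ne0$ there is a number $p\in[-1,1]$ such that
\[
\Delta w(x)=-8\cdot\frac{3p-p^3}2,\qquad
\lambda_3\bigl(D^2w(x)\bigr)=\frac{3p+p^3}2 .
\]
\end{proposition}

\begin{proof}
The eigenvalues of $D^2w$ are unchanged by dilations and by orthogonal
transformations preserving $P$. By Lemma \ref{orbit} we may therefore assume
that $|x|=1$ and $z=0$. Put $t=P(x)$. By \eqref{inv}, the numbers $p_1,p_2,p_3$
are the roots of the polynomial $s^3-3s+2t$. Let $p$ be the middle root. It lies
between the critical points $\pm1$ of this polynomial, so
\[
|p|\le1,\qquad t=\frac{3p-p^3}2 .
\]

Let $r,\theta$ be polar coordinates in the $(x_1,x_2)$-plane, so that
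$x_1^3-3x_1x_2^2=r^3\cos3\theta$. Multiplying \eqref{P} by
$|x|^{-1}=r^{-1}-\frac12r^{-3}|z|^2+O(|z|^4)$ gives the Taylor expansion of $w$
in $z$:
\[
w=r^2\cos3\theta+\frac12\sum_{i=1}^3\Bigl(\frac{3p_i}r-\cos3\theta\Bigr)z_i^2+O(|z|^3).
\]
There is no term linear in $z$, and at our point $r=1$, $\cos3\theta=t$. So in
the orthonormal frame $\partial_r$, $r^{-1}\partial_\theta$, $\partial_{z_1}$,
$\partial_{z_2}$, $\partial_{z_3}$ the Hessian is block diagonal:
\begin{equation}\label{block}
D^2w(x)=\begin{pmatrix}2t&*\\ *&-7t\end{pmatrix}
\oplus\operatorname{diag}(3p_1-t,\;3p_2-t,\;3p_3-t).
\end{equation}
Here $2t=w_{rr}$ and $-7t=r^{-1}w_r+r^{-2}w_{\theta\theta}$, and the entry $*$
will not be needed. Since $\sum p_i=0$, the trace is $-8t$. This is the first
formula.

The middle eigenvalue of the second block is $\mu=3p-t=p(3+p^2)/2$. Compare it
with $2t=p(3-p^2)$. Since
\[
0<\frac{3+p^2}2\le2\le3-p^2,
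\]
the number $\mu$ lies between $0$ and $2t$, hence between $-7t$ and $2t$. The
diagonal entries of a symmetric $2\times2$ matrix lie between its eigenvalues,
so $\mu$ lies between the two eigenvalues of the first block. Thus, apart from
$\mu$ itself, each block has one eigenvalue $\ge\mu$ and one eigenvalue
$\le\mu$. Therefore $\lambda_3(D^2w(x))=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{elliptic}, \eqref{explicit} is a uniformly elliptic Hessian
equation. By Proposition \ref{spec} and \eqref{h}, $w$ satisfies it classically
in $\R^5\setminus\{0\}$, and hence in the viscosity sense there.

Suppose that $\varphi\in C^2$ and that $w-\varphi$ has a local maximum at $0$.
Since $w$ is odd, for small $x$ we have
\[
\varphi(x)+\varphi(-x)-2\varphi(0)\ge w(x)+w(-x)=0 .
\]
Hence $D^2\varphi(0)\ge0$, and $F(D^2\varphi(0))\ge F(0)=0$. At a local minimum
all these inequalities are reversed.
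\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Put $A=D^2w(x)$ and $B=O^tD^2w(y)O$, so that $M=A-B$ and $F(A)=F(B)=0$. The mean
value theorem and \eqref{weyl} give, for some $\tau\in[0,1]$,
\[
0=\tr M+8\tau\bigl(\lambda_3(A)-\lambda_3(B)\bigr)
\le\lambda_5(M)+(4+8\tau)\lambda_1(M).
\]
As $M\ne0$, this forces $\lambda_1(M)>0$ and $-\lambda_5(M)\le12\lambda_1(M)$.
Exchanging $A$ and $B$ gives the other bound.
\end{proof}

\begin{remark}
The same function $h$ serves for the Cartan cubics in dimensions $n=3m+2$,
$m=2,4,8$. There the $z_i$ are complex numbers, quaternions or octonions, and
$z_i^2$ and $z_1z_2z_3$ in \eqref{P} are replaced by $|z_i|^2$ and
$\operatorname{Re}(z_1z_2z_3)$. Lemma \ref{orbit} still holds, because every
Hermitian $3\times3$ matrix over these algebras is diagonalized by an
automorphism of their Jordan algebra [FK, Theorems III.1.2 and IV.2.5]. The only
change in \eqref{block} is that each $3p_i-t$ occurs $m$ times. So the trace is
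$-(n+3)t$, the eigenvalue $\lambda_{m+2}$ equals $\mu$, and $w=P/|x|$ is a
viscosity solution of
\[
\Delta w+(n+3)\,h\bigl(\lambda_{m+2}(D^2w)\bigr)=0 .
\]
\end{remark}

\end{document}
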